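\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[left=3cm,top=2cm,right=3cm,bottom=2cm]{geometry}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\newcommand{\CC}{\mathbf{C}}
\newcommand{\ZZ}{\mathbf{Z}}
\newcommand{\QQ}{\mathbf{Q}}
\newcommand{\FP}{\operatorname{FP}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Rep}{\operatorname{Rep}}
\newcommand{\wt}{\operatorname{wt}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\Vir}{\mathsf{Vir}}
\newcommand{\ch}{\mathfrak{ch}}
\newcommand{\cY}{\mathcal{Y}}

\begin{document}
\title[Three characters or four simple modules]{Vertex operator algebras with three characters or four simple modules}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Call a strongly regular vertex operator algebra $V$ \emph{positive} if every simple module other than $V$ has positive conformal weight. Suppose that the characters of $V$ span a space of dimension at most three, or that $V$ has at most four simple modules. We prove that $V$ is either positive, or the tensor product of a positive algebra with one or two Virasoro minimal models from a list of four. Nothing is assumed about the modular differential equation or its monodromy. The proof rests on a theorem that allows any number of simple modules: if the least conformal weight is negative and the module attaining it has Frobenius--Perron dimension less than $2$, then $V$ contains a $(q,2q\pm1)$ minimal model. As a consequence, infinitely many modular tensor categories are not the module category of any strongly regular vertex operator algebra.
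\end{abstract}
\maketitle

\section{Introduction}

The program of Mathur, Mukhi and Sen~\cite{MMS1} is to classify rational conformal field theories having few characters. Its setting here is a \textit{strongly regular} vertex operator algebra (VOA) $V$, that is, one which is simple, self-dual, of CFT type, rational and $C_2$-cofinite. The characters of the simple $V$-modules span a space $\ch_V$, which is the solution space of a modular linear differential equation (MLDE). Mason, Nagatomo and Sakai~\cite{MNS} treated the case in which this equation is monic of order two with irreducible monodromy. They found seven affine algebras of level one and the Yang--Lee model.

\medskip
Much has been done since. Grady and Tener~\cite{GT} studied extremal VOAs with two simple modules. Monic equations of order three were treated by Franc and Mason~\cite{FM} and by Das, Gowdigere and Mukhi~\cite{DGM}. The results that dispense with conditions on the MLDE assume instead that $V$ is \textit{positive}, meaning that every simple module other than $V$ has positive conformal weight. A positive VOA with at most four simple modules can be glued into a holomorphic VOA. This has produced explicit lists for most categories up to central charge $24$; see \cite{MuR}, \cite{R}, \cite{MR} and the summary in~\cite{GR}.

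\medskip
Gluing is not available when some conformal weight is negative, as it is for the Yang--Lee model. Characters alone are then of limited use, because a non-monic MLDE may have any number of apparent singularities. In this paper we settle the non-positive case for up to three characters, and for up to four simple modules, with no condition on the MLDE and no bound on the central charge.

\medskip
The following notation is used throughout:
\[
(*)\quad
\begin{array}{l}
-\ \mbox{$V$ is a strongly regular VOA of central charge $c$.}\\
-\ \mbox{$h_X$ is the conformal weight of a simple module $X$, and $\FP(X)$ is its}\\
\phantom{-\ }\mbox{Frobenius--Perron dimension in the modular category $\Rep V$.}\\
-\ \mbox{$M$ is a simple module of least conformal weight $h$, and $\tilde c:=c-24h$.}
\end{array}
\]
We shall see that $M$ is unique, and we call it the \textit{ground state}. In particular, $V$ is positive if and only if $h=0$. For coprime $p>q\geq2$ we write $\Vir_{q,p}$ for the simple Virasoro VOA of central charge $1-6(p-q)^2/pq$.

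Our first result places no restriction on the number of simple modules.

\medskip\noindent
{\bf Main Theorem 1.} \textit{Suppose that $V$ is not positive and that $\FP(M)<2$. Then there are integers $q\geq2$ and $p=2q\pm1\geq5$ such that $V$ contains $\Vir_{q,p}$, possibly with a different conformal vector, and}
\[
\FP(M)=2\cos\frac{\pi}{p},\qquad h=\frac{3q}{4p}-\frac12 .
\]
\textit{Moreover $M\boxtimes M=V\oplus Y$, where $Y$ is simple and $h_Y=2q/p-1$.}

\medskip
Every such pair $(q,p)$ occurs, with $V=\Vir_{q,p}$. The second result is the classification.

\medskip\noindent
{\bf Main Theorem 2.} \textit{Suppose that $\dim\ch_V\leq3$, or that $V$ has at most four simple modules. Then one of the following holds:}

\smallskip\noindent
(i) \textit{$V$ is positive.}\\
(ii) \textit{$V\cong W\otimes P$, where $W$ is in Table~\ref{T} and $P$ is holomorphic (possibly $P=\CC$).}\\
(iii) \textit{$V\cong\Vir_{2,5}\otimes P$, where $P$ is positive and has exactly two simple modules.}

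\begin{table}[htbp]
\centering
\begin{tabular}{l|c|c|l|c}
$W$&$c$&$\tilde c$&conformal weights&$\dim\ch_W$\\ \hline
$\Vir_{2,5}$&$-22/5$&$2/5$&$0,\,-1/5$&$2$\\
$\Vir_{2,7}$&$-68/7$&$4/7$&$0,\,-2/7,\,-3/7$&$3$\\
$\Vir_{2,5}\otimes\Vir_{2,5}$&$-44/5$&$4/5$&$0,\,-1/5,\,-1/5,\,-2/5$&$3$\\
$\Vir_{2,9}$&$-46/3$&$2/3$&$0,\,-1/3,\,-5/9,\,-2/3$&$4$\\
$\Vir_{3,5}$&$-3/5$&$3/5$&$0,\,-1/20,\,1/5,\,3/4$&$4$
\end{tabular}
\medskip
\caption{The non-positive factors}\label{T}
\end{table}

Conversely, every product in (ii) or (iii) is strongly regular and has at most four simple modules. Neither bound in the theorem can be raised, since the $W_3$ minimal model with $c=-114/7$ has four characters and five simple modules. We do not classify the positive algebras in (i); that problem contains the classification of holomorphic VOAs.

We record two consequences. The first concerns the original setting of~\cite{MMS1}.

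\begin{cor}\label{cormonic}
Let $V$ be as in Main Theorem 2 and not positive. If $\ch_V$ is the solution space of a monic MLDE, then $V$ is one of the five algebras in Table~\ref{T}.
\end{cor}

The second concerns the question of which modular categories come from VOAs. Put $e(x):=e^{2\pi ix}$. For odd $p\geq5$ and $r$ prime to $p$, let $\mathcal C(p,r)$ be the integer-spin part of the quantum $\mathfrak{sl}_2$ category of level $p-2$, Galois conjugated so that its simple objects $Y_j$, $0\leq j\leq(p-3)/2$, have twists and $S$-matrix
\begin{equation}\label{Cpr}
\theta_j=e\Big(\frac{rj(j+1)}{p}\Big),\qquad S_{jk}\propto\sin\frac{\pi r(2j+1)(2k+1)}{p}.
\end{equation}

\begin{cor}\label{correal}
\textup{(a)} If $r=(p\pm1)/2$ and $r\not\equiv2\pmod4$, then no strongly regular VOA has the modular data of $\mathcal C(p,r)$.

\noindent\textup{(b)} Among modular data of rank at most four having a negative categorical dimension, exactly nine come from strongly regular VOAs. They are those of the five algebras in Table~\ref{T}, and those of $\Vir_{2,5}\otimes L_{\mathfrak g}(1,0)$ for $\mathfrak g=A_1,G_2,F_4,E_7$.
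\end{cor}

For example, the Drinfeld center of the Yang--Lee category is not realized.

\medskip
Our method is to study the Wronskian of a \textit{four-point function} in place of the Wronskian of the characters. This idea goes back to Mathur, Mukhi and Sen~\cite{MMS2}; see also \cite{Va} and \cite{CR}. It gives an inequality among conformal weights in which $c$ does not appear. We show that for a ground state of negative weight and small dimension the inequality must be an equality. From the equality we construct a Virasoro vector in $V$ and a null vector of the kind studied in~\cite{BPZ}. No positive-definite form is available, so the vanishing of each vector has to be proved by a further use of the inequality. A Temperley--Lieb argument, based on work of McRae and Sopin~\cite{MS}, then shows that the Virasoro subalgebra is a minimal model.

These steps occupy Section~\ref{S1}, which begins by locating the ground state in $\Rep V$. In Section~\ref{S2} we split off the minimal model, reduce three characters to four simple modules, and go through the modular categories of rank at most four.

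\section{Proof of Main Theorem 1}\label{S1}

\subsection{Modular data and correlation functions}
Let $M_i$ $(i\in I)$ be the simple modules, with $M_0=V$, and let $Z(\tau)\in\CC^I$ be the vector of their characters. We write $X'$ for the contragredient of a module $X$ and $\overline X$ for the direct product of its weight spaces. We assume that $V\neq\CC$. The next theorem collects known results: see \cite{DLM} and \cite{DM} for (a), \cite{Z}, \cite{H2} and \cite{DLN} for (b) and (c), and \cite{ENO} for (d).

\begin{thm}\label{known}
\textup{(a)} The central charge and the conformal weights are rational, and $\tilde c>0$.

\noindent\textup{(b)} $\Rep V$ is modular with twist $e(L_0)$. There is a representation $\rho$ of $SL_2(\ZZ)$ on $\CC^I$ with $Z(\gamma\tau)=\rho(\gamma)Z(\tau)$. The matrix $S$ representing $\tau\mapsto-1/\tau$ is a normalized $S$-matrix of $\Rep V$. It is symmetric and unitary, and its entries $S_{0j}$ are real and nonzero. The maps $M_i\mapsto S_{ij}/S_{0j}$ are the characters of the fusion ring. The index $j=0$ gives the categorical dimensions $d_i$, and exactly one index $j=o$ gives $\FP$.

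\noindent\textup{(c)} Each $\sigma\in\mathrm{Gal}(\overline\QQ/\QQ)$ permutes $I$ in such a way that $\sigma(S_{ij})=\pm S_{\sigma(i)j}$. The image of $\rho$ contains a signed permutation matrix $G_\sigma$ inducing this permutation.

\noindent\textup{(d)} If $\sum_i\FP(M_i)^2=S_{0o}^{-2}$ is rational, then $|d_i|=\FP(M_i)$ for all $i$.
\end{thm}

We also use the convergence and associativity of intertwining operators~\cite{H1}. Given simple modules $X_1,\dots,X_k$, a module $N$ and distinct points $z_1,\dots,z_k\in\CC$, analytically continued products of intertwining operators identify $\Hom(X_1\boxtimes\dots\boxtimes X_k,N)$ with a space of linear maps $X_1\otimes\dots\otimes X_k\to\overline N$. We call these maps \textit{blocks}. They form a local system as the points move. When some of the points are close together, a block has a convergent expansion obtained by fusing the corresponding modules first.

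\begin{lem}\label{inj}
A nonzero block is injective.
\end{lem}
\begin{proof}
Suppose that $f(x)=0$. For $a\in V$ and $w\in N'$ the rational function $\langle w,Y(a,z)f(x)\rangle$ is zero. Its Laurent coefficients at $z_i$ are obtained by applying the modes of $a$ to the $i$th tensor factor of $x$. So $\ker f$ is a submodule of the simple $V^{\otimes k}$-module $X_1\otimes\dots\otimes X_k$.
\end{proof}

\subsection{The ground state}
Uniqueness of the ground state is usually taken as a hypothesis, as in~\cite{G}. We need it in general, so we include a proof. For positive $V$ the relation between character asymptotics and $\FP$ used below is due to Dong, Jiao and Xu~\cite{DJX}.

\begin{thm}\label{ground}
$M_o$ is the only simple module of weight $h$. In particular $M=M_o$ is self-dual. If $h=0$, then $V$ is positive and $d_i=\FP(M_i)$ for all $i$.
\end{thm}

\begin{proof}
Let $v_j$ be the dimension of the weight $h$ subspace of $M_j$. Put $\alpha:=Sv$, and define $\alpha_W$ for every module $W$ by additivity. With $A:=\pi^2\tilde c/6$, modular invariance gives
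\[
\operatorname{Tr}_We^{-\beta L_0}=(\alpha_W+o(1))e^{A/\beta}
\]
as $\beta\to0$ in any sector $|\arg\beta|\leq\vartheta<\pi/2$. So $\alpha\geq0$, and $\alpha\neq0$. We will prove that for all simple $X$ and $N$,
\begin{equation}\label{main}
\alpha_{X\boxtimes N}\,\alpha_{X'\boxtimes N}\geq\FP(X)^2\alpha_N^2 .
\end{equation}
Granting this, $\alpha_{X\boxtimes N}+\alpha_{X'\boxtimes N}\geq2\FP(X)\alpha_N$. After multiplication by $\FP(N)$ and summation over $N$ the two sides agree, so equality holds for every $N$. Summing over $X$ shows that $\alpha$ is a nonnegative eigenvector of the sum of all fusion matrices, which has positive entries. By the Perron--Frobenius theorem $\alpha$ is proportional to $\FP$, that is, to column $o$ of $S$. Hence $v$ is supported at $o$, as required.

To prove \eqref{main} we may assume that $\alpha_N>0$. Ingham's Tauberian theorem~\cite{I}, applied to $N$ and to $W\oplus N$, gives
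\[
\dim W_{\leq x}=(\alpha_W+o(1))\,C_0\,x^{-1/4}e^{2\sqrt{Ax}}
\]
with $C_0>0$ independent of $W$. Near the $j$th smallest weight, multiplying this count by a constant $a$ therefore shifts $x$ by $(\log a+o(1))(\log j)/2A$. Let $\Sigma_W(d)$ be the sum of the $d$ smallest weights of $W$, with multiplicity, and put $\Lambda:=(d\log d)/2A$. Summing over $j\leq d$ we obtain, for fixed $a>\alpha_W/\alpha_N$ and fixed $m\geq1$,
\begin{align}
\Sigma_N(d)-\Sigma_W(d)&\leq(\log a+o(1))\Lambda,\label{as1}\\
\Sigma_N(md)-m\Sigma_N(d)&=(m\log m+o(1))\Lambda.\label{as2}
\end{align}
Take $E:=N_{\leq n}$, $d:=\dim E$ and $T:=\Sigma_N(d)$. We let $n\to\infty$ with all other data fixed, so that $O(d)=o(\Lambda)$.

Let $y=(y_b)$ be a finite family of nonzero homogeneous vectors in a simple module $W$, and let $\cY$ be the universal intertwining operator $N\times W\to N\boxtimes W$. For $0\neq u\in E$ let $\lambda(u)$ be the least order at $z=0$ of the series
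\[
\cY(z^{L_0}u,z)y_b=z^{L_0-\wt y_b}\,\cY(u,1)y_b .
\]
It is finite by Lemma~\ref{inj}. Choose a basis $u_1,\dots,u_d$ of $E$ adapted to the filtration by $\lambda$, and set
\[
\nu(y):=T-\sum_i\lambda(u_i).
\]
Relative to a homogeneous basis of $E$, the vectors $z^{L_0}u_i$ have determinant a constant times $z^T$. So if the $d$ rows of a determinant of correlation functions are obtained by inserting a homogeneous basis of $E$ at distance $z$ from the vectors $y_b$, then its order at $z=0$ is at least $-\nu(y)$.

\smallskip\noindent
\textit{Step 1: if $0\neq x\in X$ is homogeneous and $a>\alpha_{X\boxtimes N}/\alpha_N$, then $\nu(x)\leq(\log a+o(1))\Lambda$.}

The lowest components of the vectors $\cY(u_i,1)x$ are linearly independent. Hence $\sum\lambda(u_i)\geq\Sigma_{X\boxtimes N}(d)-O(d)$, and \eqref{as1} applies.

\smallskip\noindent
\textit{Step 2: if $y_1,\dots,y_m\in V$ are homogeneous and linearly independent, then $\nu(y)\geq(\log m+o(1))\Lambda$.}

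Put $E':=N'_{\leq n}$ and choose homogeneous $y_b^*\in V'$ dual to the $y_b$. Consider the correlation function with $u\in E$ at $w$, $u'\in E'$ at $z$, $y_b$ at $0$ and $y^*_{b'}$ at $\infty$. The relevant block is unique up to a scalar. The function is $(w-z)^{-2h_N}$ times a Laurent polynomial in $z$, $w$ and $w-z$. Let $\Delta$ be the determinant of these functions, with rows $(u,b')$ and columns $(u',b)$, where $u$ and $u'$ run over homogeneous bases. It is homogeneous of degree $-2mT$.

Since $V$ is of CFT type, near $w=z$ an entry has the form
\[
(w-z)^{-\wt u-\wt u'}\big(B(u,u')\delta_{bb'}+O(w-z)\big).
\]
Here $B$ is the vacuum coefficient of the intertwining operator $N\times N'\to V$. It differs from the canonical pairing by the operators $e^{\pm L_1}$ and $e^{\pi iL_0}$, so it is nondegenerate on $E\times E'$. Thus $\Delta=(w-z)^{-2mT}Q(z/w)$ for a nonzero Laurent polynomial $Q$, and
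\[
\ord_{z=0}\Delta+\ord_{w=0}\Delta\leq0 .
\]
Working with the rows gives $\ord_{w=0}\Delta\geq-m\nu(y)$. For the columns, Lemma~\ref{inj} shows that $E'\otimes\langle y_1,\dots,y_m\rangle$ injects into $\overline{N'}$. Choose a basis whose images have linearly independent lowest components. Their weights sum to at least $\Sigma_N(md)$, so
\[
\ord_{z=0}\Delta\geq\Sigma_N(md)-mT-O(d).
\]
Now apply \eqref{as2}.

\smallskip\noindent
\textit{Step 3: subadditivity.}
Let $k$ be even and let $X_1,\dots,X_k$ be $X$ and $X'$ alternately. Fix distinct points $z_i$ and nonzero homogeneous $x_i\in X_i$. Put $m:=\dim\Hom(X_1\boxtimes\dots\boxtimes X_k,V)$. By Lemma~\ref{inj}, the values of the blocks at $x_1\otimes\dots\otimes x_k$ form an $m$-dimensional subspace of $\overline V$. Choose a basis $\hat y_b$ of it whose lowest components $y_b$ are linearly independent. We claim that
\begin{equation}\label{sub}
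\nu(y)\leq\sum_i\nu(x_i)+O(d).
\end{equation}

By the definition of $\lambda$ for the family $y$, there are indices $b_j$ and homogeneous $w_j\in N'$ with $\wt w_j=\lambda(u_j)+\wt y_{b_j}$ such that the matrix $\langle w_j,\cY(u_i,1)y_{b_j}\rangle$ is block triangular and invertible. Let $\epsilon_1,\dots,\epsilon_d$ be a homogeneous basis of $E$. Then
\[
\det\big(\langle w_j,\cY(\epsilon_i,z)\hat y_{b_j}\rangle\big)\not\equiv0,
\]
as its leading term at $z=\infty$ shows. Each column comes from a block with $N$ at $z$, with $x_i$ at $z_i$, and with values in $\overline N$.

These blocks form a local system on $\CC\setminus\{z_1,\dots,z_k\}$ which does not depend on $n$. By~\cite{De}, and because algebraic vector bundles on this curve are trivial, the associated bundle has a single-valued holomorphic frame of moderate growth at the punctures. Expand each column in this frame. By multilinearity, some choice of one frame vector for each column gives a nonzero determinant $D(z)$. It is single-valued and of moderate growth, so it is rational, and its only finite poles are at the $z_i$.

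The frame changes the order of each column by a bounded amount. Hence $\ord_{z_i}D\geq-\nu(x_i)-O(d)$. At infinity the $(i,j)$ entry is $O(|z|^{\wt w_j-\wt\epsilon_i+C})$ for a constant $C$, because the weights of $X_1\boxtimes\dots\boxtimes X_k$ are bounded below. Hence $\ord_\infty D\geq\nu(y)-O(d)$. The orders of a nonzero rational function sum to zero, and \eqref{sub} follows.

\smallskip
The three steps give $m\leq(aa')^{k/2}$ whenever $a>\alpha_{X\boxtimes N}/\alpha_N$ and $a'>\alpha_{X'\boxtimes N}/\alpha_N$. On the other hand, the Verlinde formula gives
\[
m=\sum_jS_{0j}^2\,|S_{Xj}/S_{0j}|^k\geq S_{0o}^2\FP(X)^k .
\]
Letting $k\to\infty$ proves \eqref{main}.
\end{proof}

\subsection{The Wronskian of a four-point function}
Let $X$ be a self-dual simple module. Take $\phi_1,\phi_2,\phi_3$ in its lowest weight space and $w\in X'$ of weight $h_X+l$. Insert $\phi_1,\phi_2,\phi_3$ at $1,z,0$ in the blocks with values in $\overline X$, and pair with $w$. This gives a space $\mathcal F$ of multivalued holomorphic functions on $\CC\setminus\{0,1\}$, closed under analytic continuation. Its dimension $s$ is at most $\dim\End(X\boxtimes X)$.

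A nonzero element of $\mathcal F$ has leading term a multiple of
\[
z^{a-2h_X}\ \text{ at }0,\qquad(1-z)^{a-2h_X}\ \text{ at }1,\qquad z^{l-a}\ \text{ at }\infty,
\]
where in each case $a$ is a weight of a vector in $X\boxtimes X$. At each of the three points exactly $s$ distinct values of $a$ occur. We call them the \textit{intermediate weights}. Suppose that the simple summands of $X\boxtimes X$ have pairwise incongruent weights modulo $\ZZ$ and that $s$ equals their number. Then each summand supplies exactly one intermediate weight at each point.

\begin{lem}\label{fuchs}
If $s>0$ and $\sum a$ is the sum of all $3s$ intermediate weights, then
\[
s(4h_X+l)+\frac{s(s-1)}2-\sum a
\]
is a nonnegative integer.
\end{lem}
\begin{proof}
Analytic continuation multiplies the Wronskian of $\mathcal F$ by roots of unity, so some power of it is a nonzero rational function. At each of $0$ and $1$ the order of the Wronskian is $\sum(a-2h_X)-\binom s2$. At $\infty$ it is $\sum(a-l)+\binom s2$. In each case the sum is over the intermediate weights at that point. The displayed number is therefore the number of zeros of the Wronskian in $\CC\setminus\{0,1\}$.
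\end{proof}

We apply this to $X=M$ with $l=0$ and with the four vectors chosen generically. All their pairings are then nonzero, so $0$ is an intermediate weight at each point. We call this the \textit{ground state system}. The other intermediate weights are at least $h$, so $3(s-1)h\leq4sh+\binom s2$. Thus
\begin{equation}\label{bound}
h\geq0,\quad h\geq-\tfrac15,\quad h\geq-\tfrac12,\quad h\geq-\tfrac67\qquad\text{for $s=1,2,3,4$ respectively.}
\end{equation}
In particular, if $V$ is not positive then $M$ is not invertible.

\subsection{A Virasoro vector}
Call a self-dual simple module $X$ \textit{critical} if $X\boxtimes X=V\oplus Y$ with $Y$ simple, and
\[
3h_Y=8h_X+1,\qquad h_Y\notin\ZZ,\qquad-\tfrac12<h_X<0 .
\]
Its \textit{parameter} is the rational number $t\in(0,2/3)$ defined by $h_X=3t/4-1/2$. Then $h_Y=2t-1$.

\begin{lem}\label{vir}
Let $X$ be critical with parameter $t$. Then its lowest weight space is a line $\CC\phi$. There is a Virasoro vector $\omega^X\in V_2$ of central charge $13-6t-6/t$ which commutes with $\omega-\omega^X$ and satisfies
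\[
(\omega-\omega^X)_{(n)}\phi=0\quad(n\geq0),\qquad(L^X_{-1})^2\phi=tL^X_{-2}\phi .
\]
\end{lem}
\begin{proof}
Identify the four-point blocks with $\End(X\boxtimes X)$. Since $h_Y\notin\ZZ$, each local monodromy has two distinct eigenvalues. The eigenlines at $0$ are spanned by the projections onto $V$ and $Y$, which have nonzero traces $1$ and $d_Y$. The eigenlines at $1$ are $\CC\,\mathrm{id}$ and the kernel of the trace. No line is an eigenline at both points, so the monodromy is irreducible. Consequently $s=0$ or $2$ for every choice of vectors.

If $s=2$, then at each point one intermediate weight is at least $h_Y$. The other is an integer, coming from $V$. Call these integers $n_0,n_1,n_\infty$. Lemma~\ref{fuchs} and the relation $3h_Y=8h_X+1$ give
\begin{equation}\label{nl}
n_0+n_1+n_\infty\leq2l .
\end{equation}

Suppose that the lowest weight space has dimension at least $2$. Take $l=0$, and choose the vectors so that $(\phi_2,\phi_3)$ and $\langle w,\phi_1\rangle$ are nonzero while $(\phi_1,\phi_2)=0$. Then $s=2$ and $n_1\geq1$, contradicting \eqref{nl}. So this space is a line $\CC\phi$. We can normalize the intertwining operator $X\times X\to V$ so that
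\[
\cY(\phi,z)\phi=z^{-2h_X}(\mathbf 1+zJ+z^2\xi+\cdots).
\]
Skew-symmetry gives $J=0$. Since $\phi$ is primary, $L_1\xi=J=0$ and $L_2\xi=h_X\mathbf 1$. The modes $\xi_n:=\xi_{(n+1)}$ therefore satisfy
\[
[L_m,\xi_n]=(m-n)\xi_{m+n}+\tfrac16(m^3-m)h_X\delta_{m+n,0}.
\]

Now let $l=1$ or $2$, and suppose that $L_1w=0$. Then $w$ annihilates $\phi$ and $L_{-1}X$, so the term $\mathbf 1$ contributes nothing at any of the three points. As $J=0$, having $s=2$ would force $n_0,n_1,n_\infty\geq2$, against \eqref{nl}. Hence $\mathcal F=0$. The coefficient of $\xi$ then gives $\langle w,\xi_{-l}\phi\rangle=0$. This holds for all such $w$, so $\xi_{-l}\phi\in L_{-1}X$. Since $h_X\neq0$, we may write
\[
\xi_{-1}\phi=\kappa L_{-1}\phi,\qquad\xi_{-2}\phi=L_{-1}(\mu L_{-1}\phi+\psi),\qquad L_1\psi=0 .
\]
Applying $L_1$ to the first equation gives $\xi_0\phi=\kappa h_X\phi$. Applying $L_1$ to the second gives
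\[
3\kappa L_{-1}\phi=(4h_X+2)\mu L_{-1}\phi+2(h_X+1)\psi ,
\]
so $\psi=0$ and $\kappa=t\mu$. Applying $L_2$ to it gives $4\kappa+1=6\mu$. Thus $\kappa=t/(6-4t)\neq0$.

Put $\omega^X:=\xi/\kappa$. The modes $(\omega-\omega^X)_{(n)}$ with $n\geq0$ kill $\phi$. They therefore commute with $\cY(\phi,z)$ and kill $\xi$. This says that $\omega^X_{(n)}\omega^X=L_{n-1}\omega^X$ for $n\geq0$. So $\omega^X$ is a Virasoro vector commuting with $\omega-\omega^X$, of central charge $2h_X/\kappa=13-6t-6/t$. Finally, $tL^X_{-2}\phi=L_{-1}^2\phi=(L^X_{-1})^2\phi$.
\end{proof}

\begin{lem}\label{minimal}
Let $X$ be critical with parameter $t=q/p$ in lowest terms, where $q\geq2$. If $\FP(X)<2$, then $\omega^X$ generates $\Vir_{q,p}$. Moreover $\FP(X)=2\cos(\pi/p)$ and $d_X=\pm2\cos\pi t$.
\end{lem}
\begin{proof}
Put $\eta_j:=(j^2-1)t/4-(j-1)/2$. For $1\leq j\leq p$, let $K_j$ be the Verma module of central charge $13-6t-6/t$ and weight $\eta_j$, modulo the submodule generated by its singular vector of level $j$. Thus $K_1$ is the universal Virasoro VOA, and $\Vir_{q,p}$ is its only nonzero proper quotient. We use three known facts.
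\begin{itemize}
\item The $C_1$-cofinite grading-restricted $K_1$-modules form a tensor category $\mathcal O$ under fusion~\cite{CJORY}.
\item The image of an intertwining operator between $C_1$-cofinite modules is $C_1$-cofinite~\cite{Mi}.
\item $K_2$ is rigid and self-dual with loop value $\delta=-2\cos\pi t$, and $K_2\boxtimes K_j\cong K_{j-1}\oplus K_{j+1}$ for $2\leq j\leq p-1$~\cite{MS}.
\end{itemize}

For a $V$-module $N$, let $N^\flat$ be the subspace killed by all $(\omega-\omega^X)_{(n)}$ with $n\geq0$. It is a $K_1$-module on which $L_{-1}=L^X_{-1}$ and $L_0=L^X_0$. Intertwining operators for $V$ restrict to intertwining operators for $K_1$ among these subspaces. Lemma~\ref{vir} supplies homomorphisms $\pi_0:K_1\to V^\flat$ and $\pi_1:K_2\to X^\flat$. The universal property of fusion then gives homomorphisms
\[
\pi_n:K_2^{\boxtimes n}\to(X^{\boxtimes n})^\flat .
\]
They respect the unit and associativity isomorphisms, since in both categories these are characterized by the same identities among intertwining operators.

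The composite of $\pi_2$ with the evaluation $X\boxtimes X\to V$ is nonzero. It kills $K_3$ because $\eta_3=h_Y\notin\ZZ$. After scaling, it is therefore $\pi_0$ composed with the evaluation of $K_2$. Similarly, $\pi_2$ carries the coevaluation vector of $K_2$ to a vector of weight zero in $V\oplus Y$. This is a multiple of the coevaluation vector of $X$, and the zigzag identities show that the multiple is $1$. So $X$ also has loop value $\delta$, and $d_X=\pm\delta$.

We now have tensor functors from the Temperley--Lieb category with parameter $\delta$ to both $\mathcal O$ and $\Rep V$. For any combination $D$ of diagrams joining $2n$ points in pairs, its two images satisfy
\begin{equation}\label{caps}
\pi_0\circ D^{\mathcal O}=D^V\circ\pi_{2n}.
\end{equation}
The Temperley--Lieb category has exactly one nonzero proper tensor ideal, generated by the Jones--Wenzl projector on $p-1$ strands~\cite{GW}. In $\mathcal O$ this projector has image $K_p\neq0$, so the functor to $\mathcal O$ is faithful. The functor to $\Rep V$ is not faithful. Indeed, the Catalan numbers have exponential growth rate $4$, whereas $\dim\Hom(X^{\boxtimes2n},V)\leq\FP(X)^{2n}$.

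So there is a $D$ with $D^V=0$ and $D^{\mathcal O}\neq0$. By \eqref{caps}, $\pi_0$ is not injective, and its image is $\Vir_{q,p}$. The functor to $\Rep V$ factors through the semisimple quotient, which has fusion graph $A_{p-1}$. Hence $\FP(X)=2\cos(\pi/p)$.
\end{proof}

\subsection{Proof of Main Theorem 1}
By Theorem~\ref{ground} and \eqref{bound}, we have $h<0$ and $M$ is self-dual but not invertible. The component through $V$ of the fusion graph of $M$ has norm less than $2$. It is therefore a Dynkin diagram of type $A$, $D$ or $E$, or a tadpole, and $V$ is an end vertex joined to $M$.

If $M\boxtimes M$ had more than two simple summands, $M$ would be a branch point. No vertex has smaller Frobenius--Perron dimension than $V$, and this leaves only $D_4$. Then $M$ would generate a Tambara--Yamagami category for $\ZZ/3\ZZ$, which admits no braiding~\cite{Si}. Hence $M\boxtimes M=V\oplus Y$ with $Y$ simple.

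By \eqref{bound} the ground state system has $s=2$, and $-1/5\leq h<0$. If $h_Y$ were an integer, then at each point the intermediate weights would be $0$ and a positive integer. Lemma~\ref{fuchs} would give $8h+1\geq3$, which is false. So $h_Y\notin\ZZ$, and the same lemma shows that $8h+1-3h_Y$ is a nonnegative integer. As $h_Y\geq h$, this integer is at most $5h+1<1$. It is therefore zero, and $M$ is critical.

The parameter $t=q/p$ lies in $[2/5,2/3)$ and is not $1/2$. So $q\geq2$, $p\geq5$, and Lemma~\ref{minimal} applies. It remains to show that $p=2q\pm1$. Put $x:=e(t)$. Then $Y$ has twist $x^2$ and dimension $d_Y=d_M^2-1=x^{-1}+1+x$. Since $M=M_o$, the usual formula for $S$ in terms of twists and dimensions gives
\[
2\cos\frac\pi p=\frac{S_{oo}}{S_{0o}}=\frac{|1+d_Yx^2|}{|d_M|}=\frac{|1+x|\,|1+x^2|}{|1+x|}=2\Big|\cos\frac{2\pi q}{p}\Big| .
\]
Thus $2q\equiv\pm1\pmod p$, and the range of $t$ forces $2q=p\pm1$. \qed

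\begin{proof}[Proof of Corollary~\ref{correal}\textup{(a)}]
Suppose that $V$ has the modular data of $\mathcal C(p,r)$. By \eqref{Cpr} and Theorem~\ref{ground}, the ground state is the object $Y_k$ with
\begin{equation}\label{which}
r(2k+1)\equiv\pm1\pmod p .
\end{equation}
For $r=(p\pm1)/2$ this gives $k=(p-3)/2$. Then $\FP(M)=2\cos(\pi/p)$ and $M\boxtimes M=V\oplus Y_1$, so Main Theorem 1 applies with the same $p$. Comparing the twists of $Y_1$ gives $q=r$. Comparing those of $M$ gives
\[
\frac{r(p-3)(p-1)}{4p}\equiv\frac{3r}{4p}-\frac12\pmod\ZZ ,
\]
which means that $r\equiv2\pmod4$.
\end{proof}

\section{Proof of Main Theorem 2}\label{S2}
Throughout this section $V$ is not positive, so that $h<0$.

\subsection{Tensor factors}
\begin{lem}\label{split}
Let $X$ be critical with $\FP(X)<2$, and suppose that its parameter $q/p$ is $2/5$, $2/7$, $2/9$ or $3/5$. Then $V\cong\Vir_{q,p}\otimes P$ with $P$ strongly regular.
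\end{lem}
\begin{proof}
By Lemma~\ref{minimal}, $\omega^X$ generates $W=\Vir_{q,p}$. By~\cite{W} this algebra is rational and has the usual minimal model fusion rules. As $q\leq3$, each simple $W$-module is an $L(\eta_j)$ with $1\leq j\leq p-1$. The vector $\phi$ generates $L(\eta_2)$.

Let $L(\eta_j)$ be a $W$-submodule of $V$. The intertwining operator $X\times V\to X$ involves only integral powers of $z$. Its restriction to $L(\eta_2)\times L(\eta_j)$ is nonzero by Lemma~\ref{inj}. This restriction is an intertwining operator for $W$, because $L_{-1}=L_{-1}^X$ on $L(\eta_2)$. Projecting onto a simple $W$-summand of $X$ and using the fusion rules, we find that one of
\[
\eta_{j+1}-\eta_j-\eta_2=\frac{(j-1)t}2,\qquad\eta_{j-1}-\eta_j-\eta_2=1-\frac{(j+1)t}2
\]
is an integer. For $t=2/p$ this forces $j=1$ or $p-1$. For $t=3/5$ it forces $j=1$. In all cases $\eta_j=0$.

So $V$ is a direct sum of copies of $W$, and $V\cong W\otimes P$ where $P$ is the commutant of $W$. Each of the conditions defining strong regularity passes to a tensor factor.
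\end{proof}

\subsection{Three characters}
\begin{lem}\label{three}
If $\dim\ch_V\leq3$, then $V$ has at most four simple modules.
\end{lem}
\begin{proof}
Let $U\subseteq\CC^I$ be the span of the vectors $Z(\tau)$. It has dimension $\dim\ch_V$ and is invariant under $\rho$. It is also spanned by the Fourier coefficients of $Z$, so it is defined over $\QQ$. By Theorem~\ref{ground}, the leading coefficient is a multiple of the coordinate vector at $o$. By Theorem~\ref{known}(c), $U$ contains $\CC^O$, where $O$ is the Galois orbit of $o$. We may assume that $R:=I\setminus O$ is nonempty. Then
\[
U=\CC^O\oplus U',\qquad U':=U\cap\CC^R\neq0 .
\]

The number $S_{0o}^2$ is irrational. Otherwise Theorem~\ref{known}(d) would give $S_{00}^2=S_{0o}^2$ and $\FP(M)=|d_o|=1$, whereas $M$ is not invertible. Choose $\sigma$ with $\sigma(S_{0o})\neq\pm S_{0o}$. Since
\begin{equation}\label{gal}
\sigma(S_{0o})=\pm S_{\sigma(0)o}=\pm S_{0\sigma(o)},
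\end{equation}
we have $\FP(M_{\sigma(0)})\neq1$ and $\sigma(o)\neq o$. Therefore $|O|=2$ and $\dim U'=1$.

Column $o$ of $S$ lies in $U$, so $U'$ is spanned by $(\FP(M_i))_{i\in R}$. The matrix $G_\sigma$ preserves this line. Hence $\FP(M_{\sigma(i)})=\FP(M_i)$ for $i\in R$. It follows that $0\notin R$, so $O=\{0,o\}$ and $\sigma$ interchanges its two elements.

Put $a:=S_{oo}$ and $b:=S_{0o}$. By \eqref{gal}, $S_{00}=\pm a$. Columns $0$ and $o$ of $S$ are orthogonal real unit vectors in $U$. Their restrictions to $R$ are proportional and have the same squared length $Q=1-a^2-b^2>0$. Orthogonality reads $b(S_{00}+a)=\pm Q$. Hence $S_{00}=a$ and $Q=2|ab|$. With $u:=a/b=\FP(M)$, this gives
\[
\sum_{i\in R}\FP(M_i)^2=2u .
\]
The number $u^{-1}=d_o$ is an algebraic integer. The numbers $\FP(M_i)$, $i\in R$, have rational ratios, because $U'$ is defined over $\QQ$. So each $\FP(M_i)^2/u$ is both rational and an algebraic integer. These positive integers sum to $2$, and therefore $|R|\leq2$.
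\end{proof}

\subsection{Four simple modules}
By Lemma~\ref{three} we may assume that $V$ has at most four simple modules. It is enough to find a module $X$ as in Lemma~\ref{split}. For then $V\cong\Vir_{q,p}\otimes P$, and counting simple modules shows that either $P$ is holomorphic, or $(q,p)=(2,5)$ and $P$ has two simple modules. If in the latter case $P$ is not positive, the same argument splits off a second Yang--Lee factor.

Modular categories of rank at most four were classified by Rowell, Stong and Wang~\cite{RSW}; see~\cite{NRWW} for tables that include the non-unitary ones. Such a category is pointed, or has Ising fusion rules, or has the modular data of $\mathcal C(p,r)$ with $p=5,7,9$, or is a product of two modular categories of rank two.

Suppose first that $\FP(M)<2$. By Main Theorem 1 and this list, $\FP(M)=2\cos(\pi/p)$ with $p=5,7$ or $9$. If $p=5$, then $M$ is critical with parameter $2/5$ or $3/5$, and we are done. Otherwise \eqref{which} shows that the data are those of $\mathcal C(7,3)$, $\mathcal C(7,4)$, $\mathcal C(9,4)$ or $\mathcal C(9,5)$. All four are excluded by Corollary~\ref{correal}(a).

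Now suppose that $\FP(M)\geq2$. By the list and \eqref{which}, the possibilities are
\[
\begin{array}{lll}
\mathcal C(7,r),\ r=2,5,&M=Y_1,&M\boxtimes M=V\oplus Y_1\oplus Y_2,\\[2pt]
\mathcal C(9,r),\ r=2,7,&M=Y_2,&M\boxtimes M=V\oplus Y_1\oplus Y_2\oplus Y_3,\\[2pt]
\mathcal C(5,r)\boxtimes\mathcal C(5,r'),\ r,r'\in\{2,3\},&M=F_1\boxtimes F_2,&M\boxtimes M=V\oplus F_1\oplus F_2\oplus M.
\end{array}
\]
Here $F_1$ and $F_2$ are the nontrivial simple objects of the two factors. In each case we apply Lemma~\ref{fuchs} and \eqref{bound} to the ground state system. Recall that all weights are at least $h$, and that their classes modulo $\ZZ$ are given by \eqref{Cpr}.

\medskip\noindent
\textbf{Case $\mathcal C(7,2)$.}
Here $s\leq3$ and $h\equiv4/7$. So $h=-3/7$ and $s=3$. Lemma~\ref{fuchs} gives $3(h+h_{Y_2})\leq12h+3$, that is, $h_{Y_2}\leq-2/7$. As $h_{Y_2}\equiv5/7$ and $h_{Y_2}\geq h$, equality holds. Since $Y_2\boxtimes Y_2=V\oplus Y_1$, the module $Y_2$ is critical with parameter $2/7$. Its dimension is $2\cos(\pi/7)$.

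\medskip\noindent
\textbf{Case $\mathcal C(7,5)$.}
Here $s\leq3$ and $h\equiv3/7$. Thus $h\leq-4/7$, contradicting \eqref{bound}.

\medskip\noindent
\textbf{Case $\mathcal C(9,2)$.}
Here $s\leq4$ and $h\equiv1/3$. So $h=-2/3$ and $s=4$. Lemma~\ref{fuchs} gives $3(h+h_{Y_1}+h_{Y_3})\leq16h+6$, that is, $h_{Y_1}+h_{Y_3}\leq-8/9$. The classes of these weights force $h_{Y_1}\geq-5/9$ and $h_{Y_3}\geq-1/3$, so both are equalities. Since $Y_3\boxtimes Y_3=V\oplus Y_1$, the module $Y_3$ is critical with parameter $2/9$. Its dimension is $2\cos(\pi/9)$.

\medskip\noindent
\textbf{Case $\mathcal C(9,7)$.}
Here $h=-1/3$ and $s=3$ or $4$. The four smallest weights that could occur in $M\boxtimes M$ are $-1/3,\,0,\,1/3,\,5/9$. For $s=3$, Lemma~\ref{fuchs} gives $0\leq12h+3=-1$. For $s=4$ it gives $5/3\leq16h+6=2/3$. Both are false.

\medskip\noindent
\textbf{Case $\mathcal C(5,2)\boxtimes\mathcal C(5,3)$.}
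Here $s\leq4$ and $h$ is a negative integer, contradicting \eqref{bound}.

\medskip\noindent
\textbf{Case $\mathcal C(5,3)\boxtimes\mathcal C(5,3)$.}
Here $h=-3/5$ and $s=4$. The four smallest possible weights are $-3/5,\,0,\,1/5,\,2/5$. Lemma~\ref{fuchs} gives $0\leq16h+6=-18/5$, which is false.

\medskip\noindent
\textbf{Case $\mathcal C(5,2)\boxtimes\mathcal C(5,2)$.}
Here $h=-2/5$ and $s=3$ or $4$. Each $F_i$ has weight $-1/5$ or at least $4/5$. If both weights were at least $4/5$, the four smallest possible weights would be $-2/5,\,0,\,3/5,\,4/5$. Lemma~\ref{fuchs} would then give $3/5\leq-9/5$ for $s=3$ and $3\leq-2/5$ for $s=4$. So some $F_i$ has weight $-1/5$. Since $F_i\boxtimes F_i=V\oplus F_i$, it is critical with parameter $2/5$. Its dimension is $2\cos(\pi/5)$.

\medskip
In every case that can occur we have found a module as in Lemma~\ref{split}. Main Theorem 2 is proved. \qed

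\subsection{Proof of the remaining corollaries}
By Theorem~\ref{ground}, a strongly regular VOA is positive exactly when all of its categorical dimensions are positive. A positive VOA with two simple modules therefore has the modular data of $L_{\mathfrak g}(1,0)$ for $\mathfrak g=A_1,E_7,G_2$ or $F_4$. The nontrivial twists are respectively $e(1/4)$, $e(3/4)$, $e(2/5)$ and $e(3/5)$. Cases (ii) and (iii) of Main Theorem 2 thus give the nine modular data of Corollary~\ref{correal}(b), and their twists show that they are distinct.

For Corollary~\ref{cormonic} we use the modular Wronskian~\cite{M}. An $n$-dimensional space of characters has $n$ distinct leading exponents. Their sum is at most $n(n-1)/12$, with equality exactly when the MLDE is monic. The data in Table~\ref{T} show that equality holds for each of the five algebras $W$.

Tensoring with a holomorphic $P\neq\CC$ lowers every exponent by $c_P/24>0$, where $c_P$ is the central charge of $P$. So in case (ii) the MLDE is monic only when $P=\CC$. In case (iii) the four twists are distinct, so $n=4$. The two exponents of each factor sum to at most $1/6$. The four exponents of $V$ therefore sum to at most $2/3<1$, and the MLDE is not monic. \qed

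\end{document}
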